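\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lag}{\mathcal Lag^{*}}
\newcommand{\Cob}{\mathsf Cob^{*}(M)}
\newcommand{\hCob}{\widehat{\mathsf C}ob^{*}(M)}
\newcommand{\Fuk}{\mathcal Fuk^{*}(M)}
\newcommand{\I}{\mathcal I}
\newcommand{\ob}{\mathfrak o}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of the Lagrangian pictionary theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

The goal of this paper is a short proof of the main theorem of Biran and Cornea \cite{BC3}, which rebuilds the derived Fukaya category from immersed Lagrangians and their cobordisms.

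We fix an exact symplectic manifold $(M^{2n},\omega=d\lambda)$, $n\geq1$, convex at infinity. Coefficients are in $\Z/2$ and nothing is graded. The objects of $\Fuk$ are the closed embedded exact Lagrangians, and $D\Fuk$ is the homology category of a triangulated envelope of $\Fuk$ \cite{Se,BC2}.

\subsection{Main result}
A class of Lagrangians and a class of cobordisms determine a category $\Cob$. An operation called cabling defines a relation on its morphisms, with quotient $\hCob$. The terminology is recalled in \S\ref{s:ax}.

\begin{mainthm}[Biran--Cornea]\label{A}
There are classes $\Lag(M)$ and $\Lag(\C\times M)$ of exact, marked, unobstructed, immersed Lagrangians and cobordisms, containing all embedded exact ones, with the following properties.
\begin{itemize}
\item[i.] $\Cob$ has surgery models, of arbitrarily small shadow.
\item[ii.] $\Cob$ is rigid, and strongly rigid.
\item[iii.] $\hCob$ is triangulated by the cobordisms with three ends. Its subcategory generated by the embedded Lagrangians is isomorphic to $D\Fuk$ as a triangulated category.
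\end{itemize}
\end{mainthm}

\subsection{Comments on the proof}
The plan is that of \cite{BC3}. One attaches a Floer class $\Theta(V)$ to each cobordism, shows that two cobordisms can be cabled exactly when their classes agree, and represents every class by a surgery. Four changes shorten the argument.

\subsubsection{Product ends}
Our objects are marked unions of embedded Lagrangians. Along an end we separate the components by giving them different slopes in the plane. An index count in complex dimension one (Lemma \ref{l:model}) then replaces the limiting arguments with sufficiently small deformations.

\subsubsection{Tear-drops}
We count tear-drops for a single almost complex structure, as in Legendrian contact homology. No pivots, interior marked points or bounds on degrees are needed. Nor is a Fukaya category of cobordisms: $\Theta$ is read off from Floer complexes.

\subsubsection{Cabling}
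All our statements about cabling follow from one relation, \eqref{e:P}, between four winding numbers. It identifies the obstruction to cabling, and it proves the naturality axiom directly.

\subsubsection{Rigidity}
We test a cobordism against a small Whitney sphere and use a gap between actions. This treats any number of ends at once and needs no curves through a prescribed point.

\subsection{Organization}
Section \ref{s:ax} recalls the axioms. Section \ref{s:cl} states the analytic results that we use and constructs the classes. Section \ref{s:th} proves the theorem, without using any result of \cite{BC3}. Section \ref{s:rem} discusses earlier work and compares conventions.

\section{Cobordism categories and their axioms.}\label{s:ax}

The notions in this section are due to \cite{BC3}. We write $\pi:\C\times M\to\C$ for the projection.

\subsection{Morphisms and operations}
A cobordism $V:L\leadsto(L_1,\dots,L_m,L')$ is an immersed Lagrangian in $\C\times M$ with cylindrical ends, whose counterclockwise order is $L,L',L_m,\dots,L_1$. Up to Hamiltonian isotopy horizontal at infinity, it is a morphism $L\to L'$ of $\Cob$. Composition is gluing. The $L_i$ are the \emph{secondary} ends, and $V$ is \emph{simple} if it has none.

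By bending the ends we can make any end the source, the next one being the target. This gives the rotations $RV:L'\to L_m$ and $R^{-1}V:L_1\to L$. For simple $V$ we write $\bar V=RV$. If $V$ has three ends, $(V,RV,R^2V)$ is a \emph{distinguished triangle}.

A \emph{marking} is a set of double points, thought of as surgeries of size zero. For $a\subset L\cap L'$, the surgery $L\#_aL'$ is the union of $L$ and $L'$ with $a$ added to their markings. Its trace is a morphism $S_a:L\leadsto(L\#_aL',L')$.

The \emph{cabling} $\mathcal C(V,V';c)$ of $V,V':L\to L'$ joins their $L$ ends and their $L'$ ends by two strands. The strands cross over a point $P$, where $c\subset L\cap L'$ is added to the marking (Figure \ref{f}). The cabling is a morphism from the first secondary end of $V$ to the last secondary end of $V'$. We write $V\sim V'$ if some cabling belongs to the class. In both operations $L$ and $L'$ are first brought into general position along the strands; see \S\ref{ss:op}.

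\begin{figure}[ht]
\begin{verbatim}
                       top face
           y'     Z'              Z      x
       +---o------------.    .-----------o---+
       |                 \  /                |
 ==== [V']   left lobe    P     right lobe  [V] ====
       |                 /  \                |
       +---o------------'    '-----------o---+
           y      Z               Z'     x'
                      bottom face
\end{verbatim}
\caption{A cabling. The points $x,y$ are the $L$ ends of $V,V'$, and $x',y'$ are their $L'$ ends. Double lines stand for secondary ends.}\label{f}
\end{figure}

\subsection{Surgery models}
The category \emph{has surgery models} if the following axioms hold.
\begin{enumerate}
\item The relation $\sim$ is an equivalence on morphisms, compatible with composition. The class of $V$ does not change if we glue a cobordism to a secondary end, take the union with a cobordism all of whose ends become secondary, or insert an empty secondary end.
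\item If a cabling of $V$ and $V'$ is in the class, so are $V$ and $V'$.
\item If $V$ is simple, then $V\circ\bar V\sim\id$.
\item Every morphism is equivalent to some $S_a$ in the class. The $a$ for which $S_a$ is in the class form a vector space, on which $\sim$ is linear.
\item Let $V:L\to L'$, and let $S:K\to L$ and $S':L'\to K'$ have three ends. If $\mathcal C=\mathcal C(V\circ S,V';c)$ is in the class, then $\mathcal C\circ RS\sim RV'\circ V$. If $\mathcal C=\mathcal C(V'',S'\circ V;c)$ is in the class, then $R^{-1}S'\circ\mathcal C\sim V\circ R^{-1}V''$.
\end{enumerate}
In the last axiom, $V'$ and $V''$ are given an empty secondary end if they have none.

\subsection{Shadows and rigidity}
The \emph{shadow} $\mathcal S(V)$ is the area of the union of $\pi(V)$ with its bounded complementary regions. For a family of objects $\mathcal F$, let $d^{\mathcal F}(L,L')$ be the infimum of the shadows of the cobordisms $L\leadsto(F_1,\dots,L',\dots,F_m)$ with $F_i\in\mathcal F$.

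The category is \emph{rigid} if $d^{\emptyset}$ is non-degenerate. It is \emph{strongly rigid} if $d^{\mathcal F}+d^{\mathcal F'}$ is non-degenerate whenever the closures of $\bigcup\mathcal F$ and $\bigcup\mathcal F'$ have totally disconnected intersection. As in the proof in \cite{BC3}, non-degeneracy means that objects at distance zero have the same image in $M$.

\section{The unobstructed classes.}\label{s:cl}

\subsection{Discs, markings and Floer theory}\label{ss:an}
Consider an exact Lagrangian immersion with primitive $f$ and only transverse double points. We assume that $f$ takes two different values at each double point, and call their difference its \emph{length}. Almost complex structures are compatible and convex at infinity. We require them to be standard in coordinates around each double point in which the branches are real analytic.

We read the boundary of a holomorphic curve clockwise. A corner is \emph{positive} if $f$ jumps up there, and \emph{negative} otherwise. By Stokes' theorem, the area is the total length of the positive corners minus that of the negative ones. A \emph{disc} will always have exactly one positive corner. We call $J$ \emph{regular} if the spaces of discs of virtual dimension at most one are transversely cut out.

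We use two results of Ekholm, Etnyre and Sullivan \cite[Proposition 2.3, Remark 2.4, Lemma 2.5]{EES}. First, a closed immersion admits regular structures. Second, for regular $J$ the count of rigid discs
\[
\partial a=\sum\#\mathcal M(a;b_1,\dots,b_r)\,b_1\cdots b_r
\]
is finite, and defines a derivation with $\partial^2=0$ on the free algebra generated by the double points. The second result rests on compactness and gluing alone. It therefore also applies to a non-compact immersion whose discs stay in a compact set.

A marking defines an algebra map $\varepsilon$ to $\Z/2$, equal to $1$ on the marked double points and to $0$ on the others. Its \emph{obstruction} is $\ob=\sum_a\varepsilon(\partial a)\,a$. The coefficient of $a$ is the number of rigid marked tear-drops at $a$. The marking is \emph{unobstructed} if $\ob=0$.

Marked Lagrangians serve as boundary conditions in Floer theory in a standard way \cite[\S\S4--5]{CDGG}. We take the strips and polygons of \cite[\S\S8--9]{Se}. Near each side of the domain, the equation is the unperturbed one for the structure $J$ of the Lagrangian on that side. Any number of extra negative corners at marked points is allowed, and the perturbation data do not depend on their positions. Transversality is achieved in the interior of the domain.

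The only new degeneration is boundary bubbling. By the area formula each bubble is a disc, attached by its positive corner, and the rigid ones are counted by $\ob$. So each of the usual identities acquires one more term, which counts curves with an additional corner weighted by $\ob$. For the differential this reads
\begin{equation}\label{e:curv}
D^2=D[\ob].
\end{equation}
When $\ob=0$, the usual formalism holds unchanged.

\subsection{Marked Lagrangians in $M$}
A \emph{fan} is a family of lines $\ell_1,\dots,\ell_k$ through a point of $\C$, with angles $\alpha_1<\dots<\alpha_k<\alpha_1+\pi$. Its \emph{flanks} are the two open sectors that go counterclockwise from $\ell_k$ to $\ell_1$.

\begin{dfn}
An element $L$ of $\Lag(M)$ is a union of closed embedded exact Lagrangians $L_1,\dots,L_k$, $k\geq0$, pairwise transverse and without triple points. It is equipped with:
\begin{itemize}
\item primitives such that $f_i>f_j$ on $L_i\cap L_j$ for $i<j$;
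\item a regular structure $J_L$ and an unobstructed marking;
\item a fan of $k$ lines, given up to rigid motion.
\end{itemize}
\end{dfn}

Thus negative corners always increase the index $i$. By \S\ref{ss:an}, Seidel's construction makes these objects into a homologically unital $A_\infty$-category $\I$. The objects with $k=1$ form $\Fuk$. We write $HF(L,L')$ for the morphisms of $H\I$. Each object is isomorphic to its images under Hamiltonian diffeomorphisms.

Call $(L,L')$ \emph{compatible} if $J_L=J_{L'}$ and the union, with $L$ listed first, is in general position and has $J_L$ as a regular structure. We also ask that the two fans fit into one, and we shift the primitives of $L$ so that they exceed those of $L'$ on $L\cap L'$. The points of $L\cap L'$ are called \emph{mixed}. They generate the unperturbed complex $(CF(L,L'),d)$, which computes $HF(L,L')$.

A disc of the union with a mixed positive corner has exactly one mixed negative corner. Hence the obstruction of $L\#_aL'$ is $da$.

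\begin{lem}\label{l:cone}
Let $(L,L')$ be compatible and let $a$ be a cycle. There is an exact triangle of $\I$-modules $L\xrightarrow{[a]}L'\to L\#_aL'\to L$. On $HF(T,-)$ it induces the long exact sequence of the subcomplex $CF(T,L')\subset CF(T,L\#_aL')$.
\end{lem}

\begin{proof}
Define the Yoneda modules of the three objects with the same perturbation data. The side of a polygon on $L\#_aL'$ stays on $L$, stays on $L'$, or has exactly one corner in $a$. So the third module is the cone of the module map that counts polygons with such a corner. A strip with one more corner is a triangle, so this map induces multiplication by $[a]$ on $HF(T,-)$. By the Yoneda lemma it represents $[a]$.
\end{proof}

\subsection{Marked cobordisms}\label{ss:cob}
A structure on $\C\times M$ is \emph{split} over an open set of the plane if it has the form $j\oplus J_z$ there. Here $J_z$ is a family of structures on $M$, and $j$ is a complex structure on the plane, standard at infinity.

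A marked immersion $V$ has a \emph{bottleneck of type $L$} at $z_0$ if, near $z_0$, it equals $\bigcup\ell_i\times L_i$ and its structure is $i\oplus J_L$. The lines form the fan of $L$, centred at $z_0$. We also require the marking and the primitive over $z_0$ to be those of $L$, the primitive up to one additive constant.

\begin{dfn}
An element of $\Lag(\C\times M)$ is a proper exact immersion $V$ as in \S\ref{ss:an}, with a regular structure $J$ and an unobstructed marking, for which there is a closed disc in $\C$, the \emph{body}, with the following properties.
\begin{itemize}
\item The boundary of the body meets $\pi(V)$ only at bottlenecks, and runs through their flanks.
\item Outside the body, $V$ consists of one end for each of these bottlenecks. The half-lines of the fan continue to infinity as disjoint curves, multiplied by the $L_i$.
\item $J$ is split near the closure of the complement of the body.
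\end{itemize}
We also admit $\id_L$, a fan continued to infinity on both sides, whose body is a point.
\end{dfn}

Such a $V$ is a cobordism with cylindrical ends, perturbed so that its double points are isolated. As in \cite{BC3}, its shadow is measured on the part between the bottlenecks. Every embedded exact cobordism qualifies, since it has no double points.

We do not distinguish cobordisms that differ only outside their bodies. Area-preserving isotopies of the plane that are rigid near the bottlenecks act by transporting all data. So do Hamiltonian isotopies supported away from the ends. We may therefore rotate cobordisms, place them anywhere in the plane, and follow them through horizontal isotopies.

For a curve $u=(v,w)$ in $\C\times M$, let $\nu(z)$ be the degree of $v$ at $z$. This function is locally constant off the image of the boundary, and vanishes on unbounded regions.

\begin{lem}\label{l:wall}
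Over the set where the structure is split, $\nu\geq0$. Let $\rho$ be a curve in this set, every point of which is a limit of points with $\nu=0$. Then $v$ is constant, or it maps no interior point of its domain to $\rho$.
\end{lem}

\begin{proof}
Over this set $v$ is holomorphic, so all preimages count positively. If $v$ is locally constant at a point there, it is constant by unique continuation. Otherwise it is open there, and an interior point mapped to $\rho$ would make $\nu$ positive at all nearby points.
\end{proof}

We call such a $\rho$ a \emph{wall}. The interior of the domain is connected, so a non-constant $v$ stays on one side of a wall. When several cobordisms are glued at bottlenecks, the regions outside their bodies and ends are called \emph{faces}. If $\nu=0$ on the faces around a body, its boundary is a wall.

In particular the discs of $V$ lie over its body, and changing $J$ away from the body does not affect them. Near a positive corner over a bottleneck, a non-constant $v$ covers a flank. So the discs with such a corner lie in the fibre, and are the discs of $L$.

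These discs are regular in $\C\times M$, by two facts about Cauchy--Riemann operators on a line bundle over a punctured disc.
\begin{itemize}
\item[(a)] An operator of non-negative index is onto \cite[\S11]{Se}.
\item[(b)] Inserting a corner from $\ell_i$ to $\ell_j$, $i<j$, does not change the index. Indeed, as the fan is narrowed, the order of vanishing imposed at the corner tends to zero.
\end{itemize}
A constant strip between two transverse lines has index zero, so the planar part of the linearization is bijective.

Finally, gluing two cobordisms along any end creates no bounded face. The discs of the result are therefore those of the two pieces, and the class is closed under gluing.

\subsection{Surgery and cabling}\label{ss:op}
We first show how to change the data of an object.

\begin{lem}\label{l:lens}
Let $L\in\Lag(M)$, let $\psi$ be a compactly supported Hamiltonian diffeomorphism, and let $J'$ be regular for $\psi(L)$. Equip $\psi(L)$ with $J'$ and a narrow fan. For a suitable marking this is an object $\tilde L$, and there is a simple cobordism $Z:L\to\tilde L$ in the class. Its shadow can be made small if $\psi$ has a small generating Hamiltonian.
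\end{lem}

\begin{proof}
Suppose first that $\psi=\id$. Write the fan of $L$ as $y=s_it$, with $s_1<\dots<s_k$. Take a Morse function $h$ on $[0,1]$ with minima at $0$ and $1$, one maximum, $h(0)=h(1)$ and $h''(0)=1$. Choose it quadratic near its critical points. Let $\gamma_i$ be the graph of $s_ih'$. Perturb these graphs near the maximum, keeping their integrals zero, so that they cross there only in pairs.

Put $Z=\bigcup\gamma_i\times L_i$, with the structure $i\oplus J_z$. Here $J_z=J_L$ near $0$ and near the middle crossings, and $J_z=J'$ near $1$. There are bottlenecks at $0$ and $1$. Each double point $a$ of $L$ gives three double points $a_0,\hat a,a_1$ of $Z$. At all of them the component of smaller index has the larger primitive.

Consider a disc $(v,w)$ with positive corner $\hat a$. If $v$ is constant, it is a strip of $L$ and is regular. Suppose that $v$ is not constant. The indices increase along the boundary, so each $\gamma_i$ carries at most one boundary arc, and $\nu$ jumps by at most one across it. Hence $\nu=1$ on some region, over which the disc is a graph. Varying $J_z$ there is a domain-dependent perturbation of the equation for $w$. Constant $w$ and non-constant planar polygons are automatically regular \cite[(13a)]{Se}. So a generic family $J_z$ is regular.

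The area of $w$ is non-negative. It is the length of $a$ minus the lengths, measured in $M$, of the negative corners. It vanishes only when $w$ is constant, and then $v$ is one of two bigons. Thus
\[
\partial\hat a=a_0+a_1+(\text{words in letters lying over double points shorter than }a).
\]
Let $\varepsilon$ be the marking of $L$ on the $a_0$, and zero on the $\hat a$. By induction on length, define $\varepsilon(a_1)$ so that $\varepsilon\partial\hat a=0$. The same induction, applied to $\varepsilon\partial\partial\hat a=0$, gives $\varepsilon\partial a_1=0$. So $Z$ is unobstructed. Taking $h'$ and $h''(1)$ small makes the shadow small and the second fan narrow.

In general, do this with $\psi^*J'$. Then apply the symplectomorphism of $\C\times M$ that suspends $\psi$, which is the identity near $t=0$ and $\id\times\psi$ near $t=1$. Transport all data, and make the structure split again away from the image of the body, where there are no discs.
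\end{proof}

Given $L$ and $L'$, we obtain $Z:L\to\tilde L$ and $Z':L'\to\tilde L'$ of arbitrarily small shadow, with $(\tilde L,\tilde L')$ compatible. We call them \emph{arms}. It is convenient to take each arm to be a composition of two cobordisms from the lemma.

\subsubsection{Surgery}
Place the arms with their bottlenecks $\tilde L$ and $\tilde L'$ at one point $P$, so that the two fans form the fan of $\tilde L\#_a\tilde L'$. They are the two upper arms in Figure \ref{f}. Continue this fan downwards as a third end, and mark $a\in CF(\tilde L,\tilde L')$ over $P$. The result is $S_a$.

Its discs are those of the arms and those of the fibre over $P$. So $S_a$ is in the class exactly when $da=0$. Its shadow is $\mathcal S(Z)+\mathcal S(Z')$.

\subsubsection{Cabling}
Instead of the third end, attach the half-turn rotations of the two arms about $P$. Then glue in $V$ and $V'$ as in Figure \ref{f}, and mark $c\in CF(\tilde L,\tilde L')$ over $P$.

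By Stokes' theorem, enlarging a lobe raises the primitive of $\tilde L$ at $P$, relative to that of $\tilde L'$, by the added area. We choose the two areas so that the result is exact and the primitive of $\tilde L$ is the larger one. The structure is split off the bodies, except over one small disc in each lobe.

The two strands cut out four quadrants at $P$. Write $\nu_t,\nu_b,\nu_l,\nu_r$ for the degrees of a curve on the top, bottom, left and right quadrant. Let $m_+$ and $m_-$ be its numbers of positive and negative mixed corners. Then
\begin{equation}\label{e:P}
\nu_l+\nu_r+m_-=\nu_t+\nu_b+m_+ .
\end{equation}
To see this, add up the local contributions of the points of $v^{-1}(P)$ to $\nu_t+\nu_b-\nu_l-\nu_r$. An interior point, a boundary point, or a corner within one strand contributes $0$. A mixed corner contributes $1$ if it is negative and $-1$ if it is positive. For a disc with constant $v$ the relation says $m_-=m_+$, which is clear.

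\begin{lem}\label{l:obs}
The discs of a cabling whose positive corner is not mixed are those of $V$, of $V'$ and of the arms. If $V$ and $V'$ are in the class, a generic structure as above is regular. The obstruction is then $\ob+dc$, where $\ob\in CF(\tilde L,\tilde L')$ is a cycle independent of $c$.
\end{lem}

\begin{proof}
The top and bottom faces are unbounded, so $\nu_l+\nu_r+m_-=m_+$ for every disc. If $m_+=0$, then $\nu$ vanishes on all faces, and the first claim follows from Lemma \ref{l:wall}.

If $m_+=m_-=1$, the lobes have degree zero. The disc then lies in the fibre over $P$, because its positive corner would otherwise cover part of a lobe. Such discs are regular and contribute $dc$.

The remaining discs have $m_-=0$ and cover one lobe exactly once. They are somewhere injective over the small disc in that lobe, so they are regular for generic $J$. Their count $\ob$ does not involve $c$. For $c=0$ and a mixed point $p$, the identity $\varepsilon\partial\partial p=0$ says that $p$ has coefficient zero in $d\ob$.
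\end{proof}

\section{From cobordisms to morphisms and back.}\label{s:th}

\subsection{The functor $\Theta$}
Let $T\in\Lag(M)$ be in general position with respect to the Lagrangians at the bottlenecks of $V$. A \emph{test curve} is a properly embedded line $\gamma\subset\C$ that meets $\pi(V)$ in finitely many \emph{crossings}. Each crossing passes through a bottleneck from flank to flank, or traverses an end just beyond its bottleneck. Put
\[
C(\gamma)=CF(\gamma\times T,V),\qquad H(\gamma)=H(C(\gamma)).
\]

We use structures $J_t$, $t\in[0,1]$, and no Hamiltonian term. Near the side of the strip on $V$ we use the structure of $V$. Near the other side we use $j\oplus J_T$, at least over a neighbourhood of $\gamma$. The equation decouples there, so corners on $\gamma\times T$ involve only $w$, and $v$ extends smoothly across them. The lines of double points of $\gamma\times T$ thus need no perturbation.

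Near a bottleneck of type $X$, the structure $J_t$ is the product of $i$ with a regular path from $J_T$ to $J_X$. Elsewhere it is split, except over the bodies and over small discs in the faces, where it is generic. These discs are kept away from the walls used below. Strips with constant $v$ are regular by (a) and (b) of \S\ref{ss:cob}.

A compactly supported isotopy of test curves gives a continuation quasi-isomorphism $\kappa$, defined with moving boundary conditions. Its homotopy class does not depend on the isotopy, since the space of embedded arcs with given ends is contractible.

Let $I\subset\gamma$ be the segment that goes from the input of a strip to its output. The side of the strip on $\gamma$ is homotopic to $I$. So $\nu$ is locally constant off $\pi(V)\cup I$, and
\begin{equation}\label{e:I}
\nu(\text{left of }I)=\nu(\text{right of }I)+1 .
\end{equation}
In particular, there is no such strip if part of $I$ has an unbounded region on its left. For continuation strips the same holds outside the region swept by the isotopy.

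If both ends of a strip lie over one bottleneck and $\nu=0$ on its flanks, then $v$ is constant. These strips give the differential of $CF(T,X)$.

\begin{lem}\label{l:model}
Let $V=\bigcup\ell_i\times X_i$, with product data. Identify the generators at each crossing with $T\cap X$.
\begin{itemize}
\item[i.] The continuation map that slides a crossing along the fan is the identity on generators. Hence every crossing contributes the complex $CF(T,X)$.
\item[ii.] If $\gamma$ crosses the fan twice, the strips that cover the cap between the two crossings also give the identity.
\end{itemize}
\end{lem}

\begin{proof}
A solution consists of a parametrized marked strip $w$ in $M$ and a planar map $v$ with the corners prescribed by $w$. By (b) of \S\ref{ss:cob}, the planar problem has the same index as for a single line. This is $0$ in case i and $1$ in case ii. By (a) it is regular.

In case ii we also divide by translation. So in both cases the space of solutions has the dimension of the space of parametrized strips $w$. This is positive unless $w$ is constant. A rigid solution therefore has constant $w$ and no corners. What remains is the planar count for a single line, which is $1$.
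\end{proof}

\begin{lem}\label{l:term}
Suppose that $\gamma$, coming from infinity, first crosses an end $X$, and never crosses that end farther out. Let $\gamma^-$ be obtained by replacing this initial part with a ray that has no crossing.

If the crossing is counterclockwise, $C(\gamma^-)$ is a subcomplex of $C(\gamma)$ with quotient $CF(T,X)$. If it is clockwise, $CF(T,X)$ is the subcomplex and $C(\gamma^-)$ the quotient. An isotopy that fixes the initial part induces a map of these short exact sequences. This map is the identity on $CF(T,X)$ and $\kappa$ on $C(\gamma^-)$.
\end{lem}

\begin{proof}
Three of the four quadrants at the crossing lie in unbounded regions. For a strip with exactly one end there, \eqref{e:I} gives degree $\pm1$ on the fourth. As degrees are non-negative, that end is the input for a counterclockwise crossing and the output for a clockwise one.

A strip with both ends there has degree zero on the flanks, so it lies in the model of Lemma \ref{l:model}. A strip with no end there has degree zero around the initial part, and avoids it. The same reasoning applies to continuation strips.
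\end{proof}

For a morphism $V:X\to Y$, let $\gamma$ cross $X$, then $Y$, both counterclockwise, and nothing else. Then $C(\gamma)$ is the cone of a chain map, which induces
\[
\varphi(V):HF(T,X)\to HF(T,Y).
\]
Continuation maps for other choices are triangular, so $\varphi(V)$ is well defined. By transport of the data, it depends only on the morphism.

This argument needs the data to be split only near the two crossings and at infinity. So if $V$ is part of a larger configuration, we may compute $\varphi(V)$ with the structure of that configuration.

\begin{prop}\label{p:phi}
Let $V:X\to Y$ be in the class.
\begin{itemize}
\item[i.] Let $\gamma^X$ cross all ends except $X$, and $\gamma^Y$ all ends except $Y$. Then $\varphi(V)$ equals both composites
\begin{gather*}
HF(T,X)\longrightarrow H(\gamma^Y)\xrightarrow{\ \kappa\ }HF(T,Y),\\
HF(T,X)\xrightarrow{\ \kappa\ }H(\gamma^X)\longrightarrow HF(T,Y),
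\end{gather*}
where the unlabelled arrows are the inclusion and projection of Lemma \ref{l:term}. In particular, if $V$ is simple, then $\varphi(V)=\kappa$ and $\varphi(\bar V)=\varphi(V)^{-1}$.
\item[ii.] $\varphi(\id)=\id$ and $\varphi(V\circ U)=\varphi(V)\varphi(U)$.
\item[iii.] The three modifications in Axiom 1 do not change $\varphi(V)$.
\item[iv.] $\varphi(V)$ is natural in $T\in H\I$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\chi$ be the first composite in i, and let $U:W\to X$. Take the curve that defines $\varphi(V\circ U)$. Fix its crossing with $W$, and move the rest across the body of $V$ until it becomes $\gamma^Y$. The new curve crosses $W$, then the bottleneck $X$ between $U$ and $V$, then the secondary ends of $V$.

Strips and continuation strips with no end at $W$ have $\nu=0$ around $U$, so they are those of $V$ alone. By Lemma \ref{l:term}, $\varphi(V\circ U)$ is the connecting map of the new curve followed by $\kappa$.

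After $X$, the new curve runs clockwise around $V$ with an unbounded region on its left. So a strip that leaves $W$ must end at $X$. It then avoids $V$, and such strips define $\varphi(U)$. Hence
\[
\varphi(V\circ U)=\chi\circ\varphi(U).
\]
Lemma \ref{l:model} gives $\varphi(\id)=\id$. Taking $U=\id$ shows that $\chi=\varphi(V)$, and ii follows. The second formula in i is the mirror argument, with the last crossing fixed.

For iii, the strips that define $\varphi(V)$ have $\nu=0$ around any cobordism glued to a secondary end, so they avoid it. In a union no marked point joins the two parts, so their boundary stays on the first part. An empty end changes nothing.

For iv, let $b\in CF(T',T)$ be a cycle. Count triangles with sides on $\gamma\times T'$, $\gamma\times T$ and $V$. Near the corner $b$, use the Floer datum of $(T',T)$ pulled back from $M$. Again $v$ extends across this corner, and \eqref{e:I} holds. We obtain a triangular chain map between the two cones. Its diagonal entries are counted in the fibres over the two bottlenecks, and are multiplication by $b$.
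\end{proof}

Every object of $H\I$ is isomorphic to one in general position. By the Yoneda lemma, $\varphi(V)$ is therefore multiplication by a unique class $\Theta(V)\in HF(X,Y)$. This defines a functor
\[
\Theta:\Cob\to H\I,
\]
which is the identity on objects and sends simple cobordisms to isomorphisms.

\subsection{Surgeries represent cones}

\begin{prop}\label{p:surg}
For a cycle $a\in CF(\tilde L,\tilde L')$ we have
\[
\Theta(S_a)=\Theta(Z')^{-1}\circ[a]\circ\Theta(Z).
\]
The image under $\Theta$ of the distinguished triangle of $S_a$ is exact.
\end{prop}

\begin{proof}
Move the curve that crosses $L$ and $L'$ across the body, to the curve through $P$. The complex of the latter is $CF(T,\tilde L\#_a\tilde L')$. Marked corners lead from $Z$ to $Z'$ and never back, so $\kappa$ preserves the subcomplexes belonging to $Z'$.

On the subcomplex and on the quotient, $\kappa$ is the continuation map of a single arm. By Proposition \ref{p:phi}.i these maps are $\varphi(Z')$ and $\varphi(Z)$. So the two long exact sequences are isomorphic.

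The connecting map of the first sequence is $\varphi(S_a)$. By Proposition \ref{p:phi}.i, its other two maps are identified by $\kappa$ with $\varphi(RS_a)$ and $\varphi(R^2S_a)$. Thus $\Theta(Z)$, $\Theta(Z')$ and the identity carry the triangle of $S_a$ to that of Lemma \ref{l:cone}.
\end{proof}

\subsection{The obstruction to cabling}

\begin{prop}\label{p:cab}
With $\ob$ as in Lemma \ref{l:obs}, $\Theta(V)+\Theta(V')=\Theta(S_{\ob})$.
\end{prop}

\begin{proof}
We may move the outer half of each arm into $V$ and $V'$. So we may assume that the four bottlenecks $x,x',y,y'$ in Figure \ref{f} are distinct.

Use the cabling with $c=0$, whose obstruction is $\ob$. Let $\gamma$ come from the bottom face, cross $x',x,y',y$ in this order, and return to the bottom face. It goes counterclockwise around the four arms. Write $D_{pq}$ for the part of the differential from $p$ to $q$.

The strips with both ends at one crossing have $\nu=0$ on all faces, by \eqref{e:P}. So $D_{xx}$ and $D_{y'y'}$ are the differentials of $CF(T,L)$ and $CF(T,L')$. The component of \eqref{e:curv} from $x$ to $y'$ therefore gives a chain homotopy
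\begin{equation}\label{e:sq}
D_{x'y'}D_{xx'}+D_{yy'}D_{xy}\simeq D[\ob]_{xy'} .
\end{equation}
We identify the five terms using \eqref{e:P}. For all these strips $m_+=\nu_b=0$.

For $D_{xx'}$ we have $\nu_t=0$, hence $\nu_l=\nu_r=m_-=0$. These strips avoid the arms, and induce $\varphi(V)$. Likewise $D_{yy'}$ induces $\varphi(V')$.

For $D_{x'y'}$, \eqref{e:I} gives $\nu_t=1$ and $\nu_r=1+\nu'$. Here $\nu'$ is the degree on the part of the right lobe between $\gamma$ and $V$. Hence $\nu'=\nu_l=m_-=0$. These strips avoid $V$ and $V'$ and have no mixed corner. So they are the strips of the strand $\bar Z'\circ Z'$, and induce the identity. Likewise $D_{xy}$ induces the identity.

For $D[\ob]_{xy'}$ we have $\nu_t=1$ and $m_-\geq1$. Hence $m_-=1$ and $\nu_l=\nu_r=0$. These strips avoid $V$, $V'$ and the lower arms. So they are the strips that define $\varphi(S_{\ob})$.

Now \eqref{e:sq} is the claim.
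\end{proof}

\begin{prop}\label{p:nat}
The two relations in Axiom 5 hold after applying $\Theta$.
\end{prop}

\begin{proof}
Consider $\mathcal C=\mathcal C(V\circ S,V';c):A\to B$, where $S:K\leadsto(A,L)$ and $B$ is the last secondary end of $V'$. The right lobe is now bordered by $S$ and $V$.

Let $\beta$ enter the right lobe through the bottleneck $L$ between $S$ and $V$. Let it leave through the bottleneck $K$ of $S$, run through the top face, and cross $B$. Removing the last crossing gives a curve $\beta^-$. It can be moved across the body of $S$ to a curve that crosses only $A$. By Lemma \ref{l:term}, the connecting map $H(\beta^-)\to HF(T,B)$ equals $\varphi(\mathcal C)\circ\kappa$.

The strips and continuation strips of $\beta^-$ have $\nu_t=\nu_b=0$. By \eqref{e:P} they have $\nu_l=\nu_r=0$, so they are those of $S$ alone. By Proposition \ref{p:phi}.i, the composite
\[
HF(T,L)\to H(\beta^-)\xrightarrow{\ \kappa\ }HF(T,A)
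\]
is $\varphi(RS)$. Thus $\varphi(\mathcal C)\varphi(RS)$ is given by the strips of $\beta$ from $L$ to $B$.

Such a strip has $\nu_t=1$, $\nu_b=0$ and $\nu_r=1+\nu'$. Here $\nu'$ is the degree on the part of the right lobe between $\beta$ and $S$. By \eqref{e:P}, $\nu'=\nu_l=m_-=0$. So the strip avoids $S$ and the lower left arm, and has no mixed corner. Its boundary never reaches the strand of $K$.

These are exactly the strips of the configuration $RV'\circ\bar Z'\circ Z'\circ V$ contained in $\mathcal C$. They induce $\varphi(RV')\varphi(V)$, which proves the first relation.

The second relation is the mirror image. For $\mathcal C=\mathcal C(V'',S'\circ V;c)$, let $\beta$ cross the source of $\mathcal C$ and run through the top face. Let it enter the left lobe at the bottleneck $K'$ of $S'$, and leave at the bottleneck $L'$ between $V$ and $S'$. The second formula of Proposition \ref{p:phi}.i shows that the strips from the first crossing to the last induce $\varphi(R^{-1}S')\varphi(\mathcal C)$. By \eqref{e:P} they are the strips of $V\circ\bar Z\circ Z\circ R^{-1}V''$.
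\end{proof}

\subsection{A lower bound for shadows}

\begin{prop}\label{p:rig}
Let $X\in\Lag(M)$, and let $B\subset M$ be an open set that meets $X$. There is $\delta>0$ with the following property. If $V$ is in the class, has $X$ as an end, and has all its other ends disjoint from $B$, then $\mathcal S(V)\geq\delta$.
\end{prop}

\begin{proof}
Let $T$ be a small Whitney sphere in a Darboux ball in $B$. Choose it to meet $X$ and to be in general position with it. Give it a regular structure close to the standard one.

The sphere has one double point, so its discs have no negative corner. They have small area, and stay in the ball by monotonicity. There they form a space of dimension $n-1$, which has two points if $n=1$. So the empty marking of $T$ is unobstructed, and the complexes $C(\gamma)$ are defined for this $T$.

Let $\delta$ be the least positive difference between two values of $f_X-f_T$ on $T\cap X$, or $\delta=1$ if there is none. It does not depend on $V$.

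Fix $\eta>0$. Take the projection of the part of $V$ between its bottlenecks. Fill in its bounded complementary regions, join its components by arcs, and thicken slightly. This gives a disc $\Delta$ of area less than $\mathcal S(V)+\eta$, whose boundary meets $\pi(V)$ only at the bottlenecks of the ends.

Let $\gamma_0$ follow a short arc of $\partial\Delta$ through the bottleneck $X$. Let $\gamma_1$ follow the complementary arc, with the same two rays to infinity. Then $\gamma_1\times T$ is disjoint from $V$. The generators of $C(\gamma_0)$ are the points of $T\cap X$, with action $f_X-f_T$ up to a common constant. The differential $D$ strictly lowers the action.

Move $\gamma_0$ to $\gamma_1$, sweeping $\Delta$ once, and then back. There are no continuation strips if the boundary stays on $\gamma_1$ for long enough. The usual homotopy therefore gives a map $h$ with $Dh+hD=\id$ on $C(\gamma_0)$.

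By the energy identity, $h$ raises the action by at most the integral of the oscillations, along the moving curve, of the Hamiltonians that generate the sweep. Marked corners only improve this estimate. For a monotone sweep the integral is the area of $\Delta$.

Let $p$ be a generator of least action. Then $Dp=0$, so $p=Dhp$. Hence $hp$ contains a generator of strictly larger action, which exceeds that of $p$ by at least $\delta$. Thus $\delta<\mathcal S(V)+\eta$ for every $\eta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By Lemma \ref{l:obs}, some choice of $c$ makes a cabling unobstructed exactly when $[\ob]=0$. By Propositions \ref{p:surg} and \ref{p:cab}, this gives
\begin{equation}\label{e:main}
V\sim V'\quad\Longleftrightarrow\quad\Theta(V)=\Theta(V').
\end{equation}

\subsubsection{Surgery models}
Axioms 1 and 3 follow from \eqref{e:main} and Proposition \ref{p:phi}. Axiom 2 follows from the first statement of Lemma \ref{l:obs}. Axiom 5 is Proposition \ref{p:nat}.

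For Axiom 4, fix the arms. The $S_a$ in the class correspond to the cycles $a$. By Proposition \ref{p:surg}, the map $a\mapsto\Theta(S_a)$ is linear and onto $HF(L,L')$. The arms can be chosen with arbitrarily small shadow. This proves i.

\subsubsection{Rigidity}
Let $L$ and $L'$ have different images, say $L\not\subset L'$. Then $L\setminus L'$ contains an arc, and this arc cannot lie in a totally disconnected set. So it has a point outside the closure of one of the two unions, say of $\bigcup\mathcal F$.

Apply Proposition \ref{p:rig} to a small ball around this point. It gives $d^{\mathcal F}(L,L')>0$. The proposition applies to any end, so the case $L'\not\subset L$ is the same. Empty families give rigidity. This proves ii.

\subsubsection{The triangulated structure}
By \eqref{e:main} and the surjectivity just noted, $\Theta$ induces an isomorphism of categories $\hCob\cong H\I$.

Every morphism of $H\I$ is isomorphic to a morphism between a compatible pair, so by Lemma \ref{l:cone} it has a cone in $H\I$. An object with components $L_1,\dots,L_k$ has the form $L_1\#_a(L_2\cup\dots\cup L_k)$, so it is an iterated cone of embedded objects. Therefore $\I$ is a triangulated envelope of $\Fuk$ in the sense of \cite[(3j)]{Se}. That is, $H\I=D\Fuk$, and the embedded Lagrangians generate all of $\hCob$.

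It remains to compare triangles. By Proposition \ref{p:surg}, every exact triangle is isomorphic to the distinguished triangle of a surgery. Conversely, let $V$ have three ends, and choose a cabling $\mathcal C$ of $V$ with some $S_a$. This cabling is simple, so $\Theta(\mathcal C)$ is invertible. Axiom 5, with the remaining morphism equal to the identity, gives
\[
\mathcal C\circ RV\sim RS_a,\qquad R^{-1}S_a\circ\mathcal C\sim R^{-1}V .
\]
So the triangle of $V$ is isomorphic to that of $S_a$, and is exact. This proves iii. \qed

\section{Concluding remarks.}\label{s:rem}

\subsection{Earlier work}
Theorem \ref{A} and the plan of its proof belong to Biran and Cornea \cite{BC3}. So do the ideas of using markings and of reading a morphism from the tear-drops of a cabling. Test curves, bottlenecks and confinement by the open mapping theorem come from \cite{BC1,BC2}. Proposition \ref{p:phi} is a version of the functoriality proved there and in \cite{BC3}.

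Unobstructed markings are Chekanov's augmentations \cite{Ch2}. Their use as bounding cochains in the sense of \cite{AJ} follows \cite{CDGG}; see also \cite{JKL}. The cylinder in Lemma \ref{l:lens}, with two minima and a maximum, is taken from the invariance proof in \cite[\S2.4]{EES}. Ends of minimum type are used in the same way in \cite{EHK,PR}.

The sweep in Proposition \ref{p:rig} is that of \cite{CS,BCS}, and the energy argument goes back to \cite{Ch1}. Action gaps of Legendrians are used for related estimates in \cite{DS}. Other approaches to such metrics, by persistence categories and by sheaves, appear in \cite{BCZ,AIL}.

\subsection{Comparison of conventions}
Theorem \ref{A} asserts the existence of suitable classes, and ours are not identical to those of \cite{BC3}.

Objects there may have non-embedded components. Ours do not; it is observed in \cite[\S4.4]{BC3} that such unions suffice to represent $D\Fuk$. On the other hand, our cobordisms are arbitrary immersions between their bottlenecks, with no restriction on the degrees of their tear-drops.

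We form unions only in general position and for a common regular structure. The union of $L$ and $L'$ is thus $\tilde L\#_0\tilde L'$, after the same small change of data as for a surgery. In \cite{BC3}, degenerate unions such as two copies of one Lagrangian are also admitted formally.

Finally, \cite[\S4.1]{BC3} also states a comparison with the algebraic pseudo-metrics of \cite{BCS}. That statement is not part of Theorem \ref{A}, and we have not addressed it.

\end{document}
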